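\documentclass{article}
\usepackage{fullpage}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\DD}{\mathcal{D}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\XX}{\mathbf{X}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sg}{\operatorname{SG}^{(\DD)}_{n,m}}

\title{Graphs with degree constraints at all densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We count asymptotically the graphs with $n$ vertices, $m$ edges and all degrees in a set $\DD$.
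One formula covers sparse and dense graphs, as well as average degrees close to $\min \DD$ or $\max \DD$, and the set may depend on $n$.
It requires a bound on the gaps of $\DD$ and an arithmetic condition, and examples show that neither can be removed.
The main step is to prove that the formula of McKay and Wormald for graphs with degrees $d_1,\ldots,d_n$ holds whenever $\sum_i |d_i-2m/n|^3=o(\min(m,\binom n2-m)^{3/2})$.
This condition is sharp.
\end{abstract}

\section{Introduction}

\subsection{Related works}

\cite{PR15} counted, with relative error $O(1/n)$, the graphs with $n$ vertices, $m$ edges and all degrees in a fixed set $\DD$, provided that $2m/n$ stays in a compact subinterval of $]\min\DD,\max\DD[$.
They left open what happens near the ends of this interval.
The asymptotic formulas that we know beyond that regime concern special sets.
Graphs without isolated vertices were counted by \cite{BCM97}, graphs with a lower bound on the degrees and $m=O(n\log n)$ by \cite{PW03}, and graphs with maximum degree at most about $n/2$, summed over $m$, by \cite{MWW02}.
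For general sets, \cite{GJ10} studied the degree distribution and the exponential growth rate in the sparse case, and \cite{CP23} gave an exact expression.

The problem is tied to the enumeration of graphs with a given degree sequence.
Write $d=2m/n$.
\cite{MW90} conjectured that a binomial formula holds at all densities when $\max_i|d_i-d|=o(n^{\eps}\min(d,n-1-d)^{1/2})$, for some $\eps>0$.
They proved it for dense graphs, and for sparse graphs in \cite{MW91}.
\cite{LW24} completed the proof by treating the intermediate densities, for $|d_i-d|\le d^{\alpha}$ with $\alpha<3/5$.
Formulas of other shapes reach more irregular sequences, some of which are outside the scope of this article.
We refer to \cite{Ja14} and \cite{GW16} for sparse graphs, to \cite{BH13} for dense graphs, and to \cite{IM25} for cumulant expansions when the degrees are comparable and at least a power of $n$.

Here, we extend the enumeration of de Panafieu and Ramos to all densities and to sets depending on $n$.
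We do not recover their error term $O(1/n)$.
On the way, we prove the binomial formula under a third moment condition, which gives the conjecture of McKay and Wormald with the optimal exponent $\eps=1/6$.
The proof uses no earlier result on the enumeration of graphs.
From \cite{LW24} we borrow the plan of estimating ratios of counts by a contraction argument, and of finding the constant factor by summation; see also \cite{BR15}.
Our contraction deletes vertices instead of edges, and works in the same way at every density.

\subsection{Model and notations}

Graphs are simple, with vertices $1,\ldots,n$ and $m$ edges.
We set
\[
N=\binom n2,\quad d=\frac{2m}{n},\quad \lambda=\frac mN,\quad \Lambda=\lambda(1-\lambda),\quad V=n(n-1)\Lambda,\quad A_{n,m}=\binom Nm\Big/\binom{2N}{2m}.
\]
The parameter $V$ lies between $\min(m,N-m)$ and $2\min(m,N-m)$.
All limits are taken as $V\to\infty$.
By Stirling's formula, $A_{n,m}\sim\sqrt2\,(\lambda^\lambda(1-\lambda)^{1-\lambda})^N$.
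We also need the two scales
\[
W=V^{1/4}+V^{1/2}n^{-1/3},\qquad \Theta=\min\left(\sqrt V,\ n/\log^2n\right).
\]

For a sequence $\dd=(d_1,\ldots,d_n)$ of nonnegative integers with sum $2m$, let $g(\dd)$ be the number of graphs with these degrees.
The sequence is \emph{graphical} if $g(\dd)>0$.
We write
\[
\delta_i=d_i-d,\qquad y_i=\delta_i/\sqrt V,\qquad \rho=\sum_i y_i^2,\qquad \tau=\sum_i|y_i|^3.
\]

The set $\DD\subset\{0,\ldots,n-1\}$ may depend on $n$ and $m$, and $\sg$ is the set of graphs whose degrees all lie in $\DD$.
A \emph{gap} of $\DD$ is an open interval between two consecutive elements.
Define
\[
B_\varrho(x)=\sum_{k\in\DD}\binom{n-1}{k}e^{-\varrho(k-d)^2/(2V)}x^k,\qquad B=B_0,\qquad \phi(x)=\frac{xB'(x)}{B(x)}.
\]
When $\min\DD<d<\max\DD$, let $\zeta$ be the positive solution of $\phi(\zeta)=d$, and
\[
\rho_*=\frac{n\zeta\phi'(\zeta)}{V},\qquad \Pi=\frac{\zeta^{2m}}{B(\zeta)^n}\,[x^{2m}]B(x)^n .
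\]
Thus $\Pi\le1$ is the ratio of a coefficient to its saddle-point bound.

\section{Main Theorem and applications}

\begin{theorem}\label{th:main}
Suppose that $V\to\infty$, that $\min\DD<d<\max\DD$, and that
\begin{itemize}
\item[(G)] the gaps of $\DD$ that meet $[d-s,d+s]$, where $s=1+\sqrt{V/n}$, have length $o(W)$;
\item[(C)] $\Pi\ge e^{-o(\Theta)}$.
\end{itemize}
Then
\begin{equation}\label{eq:main}
|\sg|\sim A_{n,m}\,e^{(1+\rho_*^2)/4}\,[x^{2m}]B_{\rho_*}(x)^n .
\end{equation}
If moreover $\rho_*$ is bounded, then
\begin{equation}\label{eq:bounded}
|\sg|\sim A_{n,m}\,e^{(1-\rho_*^2)/4}\,[x^{2m}]B(x)^n .
\end{equation}
\end{theorem}

Condition (C) says that the prescribed degree sum does not force very unlikely degrees.
The next statement gives combinatorial criteria.

\begin{proposition}\label{th:criteria}
Suppose that $V\to\infty$ and $\min\DD<d<\max\DD$.
Then (G) and (C) hold in each of the following cases.
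\begin{itemize}
\item[(i)] $\DD$ is an arithmetic progression whose difference $p=o(W)$ divides $2m-n\min\DD$.
\item[(ii)] $V\ge\log^4n$, the gaps in (G) have length at most $w$, and $2m$ is a sum of $n$ elements of $\DD\cap[d-w,d+w]$.
Here $w=o(W)$, and $w\le W/\log n$ in the range $V>n^2/\log^4n$.
\item[(iii)] $V\ge\log^4n$, $\DD$ is the intersection of $[0,n-1]$ with a fixed set, and $2m$ is a sum of $n$ elements of $\DD$.
Moreover, either $m=O(n)$, or the fixed set is infinite with bounded gaps and $m=o(n^2/\log^3n)$.
\end{itemize}
\end{proposition}

Case (iii) contains the range of \cite{PR15}, and lets $d$ approach $\min\DD$, or the maximum of a finite set, at any speed.
Case (ii) applies to thin sets.
For instance, \eqref{eq:main} counts the graphs whose degrees are perfect squares whenever $\log^4n\le m\le N/2$.
Indeed, if $d\to\infty$ and $t^2$ is the square nearest to $d$, then $2m$ is a sum of $n$ terms from $\{(t-1)^2,t^2,(t+1)^2\}$, because $2t-1$ and $2t+1$ are coprime.
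In case (i), the coefficient can be evaluated.

\begin{corollary}\label{th:progression}
In case (i), with $p$ fixed, $\rho_*$ is bounded and \eqref{eq:bounded} holds.
If also $n\zeta\phi'(\zeta)\to\infty$, then
\[
|\sg|\sim\sqrt2\left(\lambda^\lambda(1-\lambda)^{1-\lambda}\right)^N\frac{B(\zeta)^n}{\zeta^{2m}}\,\frac{p}{\sqrt{2\pi n\zeta\phi'(\zeta)}}\,e^{(1-\rho_*^2)/4}.
\]
\end{corollary}

With $p=1$, this counts the graphs with arbitrary lower and upper bounds on the degrees, both allowed to depend on $n$.
With $p=2$ and $B(x)=\frac12((1+x)^{n-1}+(1-x)^{n-1})$, it counts Euler graphs at all densities.

Theorem~\ref{th:main} rests on the following result, which also covers the regular cases $d=\min\DD$ and $d=\max\DD$.

\begin{theorem}\label{th:sequence}
There is an absolute constant $\tau_0>0$ such that, uniformly for all sequences with sum $2m$, $V\ge1/\tau_0$ and $\tau\le\tau_0$,
\[
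g(\dd)=A_{n,m}\prod_{i=1}^n\binom{n-1}{d_i}\exp\left(\frac{1-\rho^2}{4}+O\left(\tau+n^{-1/2}+V^{-1/2}\right)\right).
\]
\end{theorem}

We have $\tau\to0$ as soon as $\max_i|\delta_i|=o(W)$, in particular when $\max_i|\delta_i|=o(n^{1/6}\min(d,n-1-d)^{1/2})$.
A few deviations may be as large as $o(\sqrt V)$.

One might hope that \eqref{eq:main} holds for every $\DD$ and $m$, or at least for every fixed set with bounded gaps.
Both statements are false.

\begin{proposition}\label{th:sharp}
\begin{itemize}
\item[(a)] Fix $c>0$. Let $b\to\infty$, let $k\sim b^3/c$ be even, $n\ge2k$, $2m=kb$ and $\DD=\{0,b\}$.
Then (C) holds, $b=O(c^{1/4}W)$, and the degree sequences satisfy $\tau=O(\sqrt c)$.
Yet the left side of \eqref{eq:main}, divided by the right side, is at most $e^{-c/64}+o(1)$.
The same holds for $g(\dd)$ divided by the main term of Theorem~\ref{th:sequence}.
\item[(b)] Let $\DD=\{0\}\cup\{1,4,7,\ldots\}$, $m=N/2+O(1)$ and $2m\equiv n-2\pmod3$.
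Then (G) holds and $\Pi=e^{-O(\sqrt V)}$.
Yet the left side of \eqref{eq:main}, divided by the right side, tends to $2/e$.
\end{itemize}
\end{proposition}

So $o(W)$ cannot be replaced by $O(W)$ in (G), and $\tau\to0$ cannot be replaced by any positive bound.
Taking $n=2k$ in (a) shows that the exponent $1/6$ is optimal.
By (b), the scale $\Theta$ in (C) is optimal up to a factor $\log^2n$.

\section{Proof of the result}

This section states the intermediate lemmas and deduces Theorem~\ref{th:main} from them.
All other proofs are in the appendix.

\subsection{Preliminaries}

Passing to the complement graph replaces $m$ by $N-m$ and $\DD$ by $n-1-\DD$, and leaves both theorems unchanged.
We therefore prove them for $\lambda\le1/2$.
Whenever $\lambda\le0.51$, we have
\[
V\asymp m\asymp nd,\qquad \sqrt\Lambda\asymp d/\sqrt V\asymp\sqrt V/n,\qquad n\ge2\sqrt V.
\]
In Sections~\ref{sec:sequence} and~\ref{sec:sum}, the constants hidden in $O(\cdot)$ and $\asymp$ are absolute.
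The vector $\ee_a$ is the $a$th unit vector, and $(x)_k$ is a falling factorial.

\subsection{Graphs with a given degree sequence}\label{sec:sequence}

\subsubsection{Exact relations}

A \emph{child} of $\dd$ through $v$ is obtained by deleting the entry $d_v$ and subtracting $1$ from $d_v$ other positive entries.
Primes denote the parameters of a child.
When $\dd$ is graphical, $G$ is a uniform graph with degrees $\dd$, and $\dd^v$ is the degree sequence of $G-v$.
Given the neighbours of $v$, the graph $G-v$ is uniform with degrees $\dd^v$.

Fix two distinct vertices with $d_a\le d_b$.
Let $I$ be the indicator of the edge $ab$, and $C$ the number of common neighbours of $a$ and $b$.
Define
\[
\Phi(\dd)=\EE\,\frac{d_b+1}{d_b+1-I-C},\qquad \Psi(\dd)=\EE\,\frac{I}{d_b+1-I-C}.
\]
If $d_a=0$, then $\Phi=1$ and $\Psi=0$.
If $d_a\ge1$, we put $\dd^*=\dd-\ee_a+\ee_b$ and $h=d_b+1-d_a$, and introduce the positive operator
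\[
\TT f(\dd)=\frac1{d_b}\sum_{v\ne a,b}\EE\left[\mathbf 1_{av,\,bv\in G}\,f(\dd^v)\right],\qquad\text{so that}\qquad \TT1=\frac{\EE C}{d_b}.
\]

\begin{lemma}\label{th:exact}
If $1\le d_a\le d_b$, then $g(\dd^*)\le\frac{d_a}{d_b+1}\,g(\dd)$.
If moreover $\dd$ is graphical, then
\[
\frac{g(\dd^*)}{g(\dd)}=1-\frac{h}{d_b+1}\,\Phi,\qquad \Psi=\frac{\EE I}{d_b}+\TT\Psi,\qquad \Phi=1+\Psi+\TT\Phi .
\]
\end{lemma}

\subsubsection{Tame sequences}

Let $\eps$ be a sufficiently small absolute constant.
A sequence is \emph{tame} if $\lambda\le0.51$, $V\ge\eps^{-4}$ and $\tau\le\eps^3$.
Hidden constants do not depend on $\eps$.
We write
\[
p_i=\frac{d_i}{n-1},\qquad q_i=1-p_i,\qquad \kappa=\sqrt{\frac{1+\rho}{n}}+\frac{100+\rho}{\sqrt V},\qquad t=|y_a|+|y_b|+\kappa .
\]

\begin{lemma}\label{th:tame}
Let $\dd$ be tame.
\begin{itemize}
\item[(a)] We have $d_i=O(\sqrt V)$, $p_i=\lambda+O(\sqrt\Lambda\,|y_i|)$, $\rho=O(\min(n^{1/3},V^{1/4}))$, and
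\[
(1+\rho)\kappa=O(\tau+n^{-1/2}+V^{-1/2})=O(\eps),\qquad \sum_i d_i|y_i|=O(m\kappa).
\]
\item[(b)] A child through $v$ satisfies $\lambda'=\lambda+O(1/n)$, $V'=V(1+O(V^{-1/2}))$, $\rho'=\rho+O(|y_v|+\kappa)$, $\tau'^{1/3}\le\tau^{1/3}+O(V^{-1/3})$ and $t'\le1.07\,t$.
\item[(c)] If $\dd$ is graphical, then $v$ is adjacent to all the vertices of a set $F$ of size at most $10$ with probability $O(\prod_{i\in F}d_id_v/m)$.
Moreover $\TT1\le0.6$ and $\TT1=O(d_a/\sqrt V)$.
\end{itemize}
\end{lemma}

\subsubsection{Contraction}

A graphical sequence has \emph{accuracy} $\omega\ge1$ if, for all pairs with $1\le d_a\le d_b$,
\begin{equation}\label{eq:accuracy}
\frac{g(\dd^*)}{g(\dd)}=\frac{d_a(n-1-d_b)}{(d_b+1)(n-d_a)}\exp\left(-\frac hV(\rho+E_{ab})\right)\qquad\text{with } |E_{ab}|\le\min(\omega,V/h).
\end{equation}
The next lemma is the core of the argument.
An error $\omega$ on the children produces only an error $\omega t$ on the parent, and $t=O(\eps)$.

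\begin{lemma}\label{th:local}
Let $\dd$ be tame and graphical, and suppose that its graphical children have accuracy $\omega$.
Then, for $1\le d_a\le d_b$,
\[
\EE I=\frac{d_ad_b}{V}\big(1-\lambda+O(\omega t)\big),\qquad
\EE C=\frac{d_ad_b}{n-1}+\frac{d_ad_b}{V}\big(q_aq_b\rho-1+\lambda+O(\omega t)\big).
\]
\end{lemma}

Inserting these estimates into Lemma~\ref{th:exact} and iterating gives the following result.

\begin{lemma}\label{th:ratio}
If $\dd$ is graphical, $\lambda\le1/2$, $\tau\le(\eps/2)^3$ and $V$ is large enough, then \eqref{eq:accuracy} holds with $E_{ab}=O(t)$.
\end{lemma}

Theorem~\ref{th:sequence} follows by multiplying these ratios along a path that starts at a nearly regular sequence.

\subsection{Simple graphs with degree constraints}\label{sec:sum}

From now on (G) holds and $V$ is large.
Let $X$ have the distribution $\mu(k)=\binom{n-1}{k}\zeta^k/B(\zeta)$ on $\DD$.
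Its mean is $d$ and its variance is $\rho_*V/n$.
Let $\XX$ be a vector of $n$ independent copies of $X$, and $\Omega$ the set of sequences in $\DD^n$ with sum $2m$.
Then $\Pi=\PP(\XX\in\Omega)$, and for $\dd\in\Omega$,
\[
A_{n,m}\prod_i\binom{n-1}{d_i}=Z\,\PP(\XX=\dd),\qquad\text{where } Z=A_{n,m}B(\zeta)^n\zeta^{-2m}.
\]

Choose an upper bound $w=o(W)$ on the gaps in (G), with $w\ge W/\log V$.
In particular $s\log V=o(w)$.
For a large absolute constant $K$, set
\[
L=Kw,\qquad \II=\{0\le k<n:\ |k-d|\le L\},\qquad \psi(x)=\frac{x^2}{d+|x|},\qquad H(\dd)=\sum_{i:\,d_i\notin\II}\psi(\delta_i).
\]
If $d\le W$, then $W\asymp V^{1/4}$.
Otherwise $W\asymp V^{1/2}n^{-1/3}$.
In both cases $W\psi(W)\asymp\sqrt V$, and therefore
\begin{equation}\label{eq:scales}
L=o(n^{2/3}),\qquad L\psi(L)=o(\sqrt V),\qquad \psi(L)^2=o(\Theta),\qquad \psi(L)\ge V^{1/7}.
\end{equation}

\subsubsection{Negligible degree sequences}

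Theorem~\ref{th:sequence} says nothing about very irregular sequences.
We bound their contribution with a distribution that has heavier tails than $\mu$.
With $j=\lfloor d\rfloor$, define
\[
f(k)=\log\frac{(n-1)_k}{(n-1)_j\,(n-1-j)^{k-j}}\le0,\qquad
\hat\mu(k)=\begin{cases}\mu(k)&\text{if }k\in\II,\\ \mu(k)e^{-f(k)}&\text{otherwise.}\end{cases}
\]

\begin{lemma}\label{th:tails}
We have $n\sum_{k\in\DD\setminus\II}\hat\mu(k)e^{\psi(k-d)/20}\le e^{-V^{1/8}}$ and $\rho_*=O(\psi(L))$.
\end{lemma}

\begin{lemma}\label{th:outliers}
Fix $\alpha\in\,]0,1[$.
We have $\PP(H(\XX)>\alpha\sqrt V)\le e^{-\alpha\sqrt V/30}$, and at most $Ze^{-\alpha\sqrt V/30}$ graphs of $\sg$ satisfy $H>\alpha\sqrt V$.
The sequences of $\Omega$ with $H\le\alpha\sqrt V$ satisfy $\tau=O(\alpha)$ and $\sum_{d_i\notin\II}\delta_i^2=O(\alpha V)$.
\end{lemma}

\subsubsection{Concentration of the variance}

\begin{lemma}\label{th:concentration}
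There are absolute constants $c,K'>0$ such that, for fixed $\alpha\in\,]0,1[$,
\[
\PP\left(\XX\in\Omega,\ H(\XX)\le\alpha\sqrt V,\ |\rho(\XX)-\rho_*|>K'\alpha\right)\le2e^{-c\alpha^2\Theta}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The right side of \eqref{eq:main} equals
\begin{equation}\label{eq:rhs}
Z\sum_{\dd\in\Omega}\PP(\XX=\dd)\exp\left(\frac{1-\rho^2}{4}+\frac{(\rho-\rho_*)^2}{4}\right),
\end{equation}
and the exponent is at most $(1+\rho_*^2)/4=o(\Theta)$ by Lemma~\ref{th:tails} and \eqref{eq:scales}.
Fix a small $\alpha>0$, and call $\dd\in\Omega$ \emph{good} if $H\le\alpha\sqrt V$ and $|\rho-\rho_*|\le K'\alpha$.
By Lemmas~\ref{th:outliers} and~\ref{th:concentration}, the other sequences contribute at most $Ze^{-c'\Theta}$ to \eqref{eq:rhs}, for some $c'=c'(\alpha)>0$.

The same is true of their contribution to $|\sg|$.
For $H>\alpha\sqrt V$ this is Lemma~\ref{th:outliers}.
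For $H\le\alpha\sqrt V$, Theorem~\ref{th:sequence} gives $g(\dd)\le2Z\,\PP(\XX=\dd)$, and we apply Lemma~\ref{th:concentration}.

By (C), the good sequences have probability $(1-o(1))\Pi$, so they contribute at least $Ze^{-o(\Theta)}$ to \eqref{eq:rhs}.
For each of them, Theorem~\ref{th:sequence} shows that $g(\dd)$ equals the corresponding term of \eqref{eq:rhs} up to a factor $e^{O(\alpha)}$.
As $\alpha$ is arbitrary, \eqref{eq:main} follows.
If $\rho_*$ is bounded, the exponent is $(1-\rho_*^2)/4+o(1)$ on the good sequences as $\alpha\to0$, which gives \eqref{eq:bounded}.
\end{proof}

\section{Random generation}

The last proof also describes the degrees of a uniform graph from $\sg$.
Under (G) and (C), their distribution is at total variation distance $o(1)$ from the distribution on $\Omega$ proportional to
\[
\prod_i\binom{n-1}{d_i}e^{-\rho_*\delta_i^2/(2V)}.
\]
This weight is a product over the vertices, so the recursive sampler of degree sequences in \cite{PR15} applies to it.

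\section{Forthcoming research}

The examples of Proposition~\ref{th:sharp}(a) have $m=O(n^{4/3})$.
We expect $W$ to be the exact threshold for denser graphs too, but we have not proved it.
We also do not know whether the logarithms in (C) and in Proposition~\ref{th:criteria} are needed.

The factor $2/e$ in Proposition~\ref{th:sharp}(b) equals $(1+y_iy_j)e^{-y_iy_j}$ for the two isolated vertices.
Similar factors appear for sparse graphs in \cite{Ja14} and \cite{GW16}.
This suggests that one such factor for each pair of exceptional vertices would extend \eqref{eq:main} to many cases where (C) fails.

\appendix
\section{Proofs}

\begin{proof}[Proof of Lemma~\ref{th:exact}]
Put two graphs in the same \emph{$(a,b)$-class} if they agree outside $\{a,b\}$, have the same value of $I$ and the same common neighbours of $a$ and $b$, and have the same set $J$ of other vertices adjacent to exactly one of $a$, $b$.
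Consider a class that contains a graph with degrees $\dd$ or $\dd^*$.
It has $|J|=\alpha+\beta$, where $0\le\alpha=d_a-I-C\le\beta=d_b-I-C$.
It contains $\binom{\alpha+\beta}{\alpha}$ graphs with degrees $\dd$, and $\frac{\alpha}{\beta+1}\binom{\alpha+\beta}{\alpha}$ graphs with degrees $\dd^*$.
Since
\[
\frac{\alpha}{\beta+1}=1-\frac{h}{d_b+1-I-C}\le\frac{d_a}{d_b+1},
\]
the inequality and the first identity follow.

For the other two identities, write
\[
\frac{d_b+1}{d_b+1-I-C}=1+\frac{I+C}{d_b+1-I-C},\qquad
\frac{I}{d_b+1-I-C}=\frac{1}{d_b}\left(I+\frac{CI}{d_b+1-I-C}\right).
\]
Expand the factor $C$ in each numerator as a sum over the common neighbours $v$.
Deleting such a vertex lowers both $d_b$ and $C$ by one, so the denominator is unchanged.
Conditioning on the neighbours of $v$ gives the result.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{th:tame}]
(a) We have $d^2\le2m\lambda$ and $|\delta_i|\le\eps\sqrt V$, which gives the first bound.
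The second is the identity $p_i-\lambda=y_i\sqrt V/(n-1)$.
Since $\sum_i|\delta_i|\le4m$, H\"older's inequality gives $\rho^3\le n\tau^2$ and $\rho^2\le\tau\sum_i|y_i|=O(\tau\sqrt V)$.
This bounds $\rho$ and $(1+\rho)\kappa$.
Finally $\sum_id_i|y_i|\le d\sqrt{n\rho}+\rho\sqrt V=O(m\kappa)$.

(b) We have $m'=m-d_v$ and $|d'-d|=|d-2d_v|/(n-1)$, which is at most $2$ and is $O(\sqrt V/n)$.
The estimates of $\lambda'$ and $V'$ follow.
If $S$ is the set of decreased entries, then
\[
V'\rho'=V\rho-\delta_v^2-2\sum_{i\in S}\delta_i+d_v-(n-1)(d'-d)^2 .
\]
By the Cauchy--Schwarz inequality, $|\sum_{i\in S}\delta_i|/V\le\sqrt{d_v\rho/V}=O(|y_v|+\kappa)$.
This gives $\rho'$.
The triangle inequality gives $\|\delta'\|_3\le\|\delta\|_3+d_v^{1/3}+n^{1/3}|d'-d|=\|\delta\|_3+O(V^{1/6})$.
Lastly, $|\delta_i'|\le|\delta_i|+3$ and $\kappa'=\kappa(1+O(\eps))$, while $6/\sqrt V\le0.06\,\kappa$.

(c) Let $\Delta$ be the maximum degree.
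Suppose first that $\lambda\le10^{-3}$, so that $\Delta\le\sqrt{2m}/20$.
We use the standard switching of \cite{Mc85}.
Take a graph in which $v$ is adjacent to all of $F$ and to a vertex $i\notin F$.
There are at least $2m-2\Delta(\Delta+1)\ge m$ oriented edges $xy$ with $x$ outside the closed neighbourhood of $i$ and $y$ outside that of $v$.
Replacing $iv,xy$ by $ix,vy$ keeps the degrees and the edges from $v$ to $F$.
Each graph arises in at most $d_id_v$ ways.
So, given the edges from $v$ to $F$, the edge $iv$ has probability at most $d_id_v/m$.
This proves the first claim, and shows $\EE C\le d_b\Delta^2/m\le0.6\,d_b$.

If $\lambda>10^{-3}$, all degrees are $(1+O(\eps))d\asymp n$, and the first claim is trivial.
Let $C_{ab}$ denote $C$, and take $c\ne a,b$.
Within an $(a,c)$-class, a vertex of $J$ is adjacent to $a$ with probability $\frac12+\frac{d_a-d_c}{2|J|}$.
Hence $\EE C_{ab}\le\EE C_{cb}+|d_a-d_c|+1$.
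As $\sum_{c\ne b}C_{cb}\le d_b\Delta$, averaging over $c$ gives $\EE C_{ab}\le d_b\Delta/(n-2)+O(\eps n)\le0.6\,d_b$.

In both cases, the first claim gives $\EE C=O(d_ad_b\sum_vd_v^2/m^2)=O(d_ad_b/\sqrt V)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{th:local}]
We use Lemma~\ref{th:tame} throughout.
Define
\[
x_i=\frac{p_i}{q_i}e^{\rho\delta_i/V},\qquad \pi_i=\frac{x_i}{1+x_i},\qquad u_i=\pi_i(1-\pi_i),\qquad \kappa_1=\frac{\kappa}{1+\rho}.
\]
For $d_i\ge1$, both $\pi_i/p_i$ and $u_i/(p_iq_i)$ are $1+O(\rho|y_i|/\sqrt V)$.
It follows that
\begin{equation}\label{eq:pi}
\pi_i=\lambda+O(\sqrt\Lambda\,|y_i|),\qquad \sum_i\big(|\pi_i-p_i|+|u_i-p_iq_i|\big)=O(d/\sqrt V),\qquad \sum_iu_i|y_i|=O(d\kappa).
\end{equation}

Fix a vertex $v$, and let $\NN$ be the set of the other vertices of positive degree.
For $i\in\NN$, let $\xi_i$ be the indicator of the edge $iv$.
For $F\subset\NN$ of size at most $10$, set
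\[
Z_i=\frac{\xi_i-\pi_i}{u_i},\qquad z_F=\EE\prod_{i\in F}Z_i,\qquad U_F=\sum_{i\in\NN\setminus F}u_i,\qquad \sigma_v=d_v-\sum_{i\in\NN}\pi_i .
\]
We abbreviate $F\cup\{i\}$ to $Fi$.
Since $\sum_ip_iq_i=n\Lambda(1-\frac{\rho}{n-1})$, $p_i=O(d/\sqrt V)$ and $\rho/n+V^{-1/2}=O(\kappa_1)$, \eqref{eq:pi} gives
\begin{equation}\label{eq:U}
U_F=n\Lambda(1+O(\kappa_1)),\qquad \sigma_v=\frac{n}{n-1}\delta_v+O(d/\sqrt V).
\end{equation}
Put $\theta=\theta_v=|\delta_v|/d+\min(1,d^{-1/2})$.
Then $\sigma_v=O(d\theta)$, and Lemma~\ref{th:tame}(c) gives $\EE\prod_{i\in F}(\xi_i/\pi_i)=O((1+\theta)^{|F|})$.

\textbf{Exchanging two neighbours.}
The probability that $v$ has a given neighbourhood is proportional to the value of $g$ at the corresponding child.
Let $i,c\in\NN$ be distinct, and let $T\subset\NN\setminus\{i,c\}$ have size $d_v-1$.
We claim that
\begin{equation}\label{eq:exchange}
\PP(\text{neighbourhood }Ti)=\frac{x_i}{x_c}\,\PP(\text{neighbourhood }Tc)\left(1+O\left(\omega\,\frac{|y_i|+|y_c|}{\sqrt V}\right)\right).
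\end{equation}
If $d_i=d_c$, this holds by symmetry.
Suppose that $d_i<d_c$.
If the child for $Tc$ is not graphical, both sides vanish by Lemma~\ref{th:exact}.
Otherwise we apply \eqref{eq:accuracy} to this child and to the pair $(i,c)$.
Here $h=d_c-d_i$, the rational factor is $p_iq_c/(q_ip_c)$, and $\rho'/V'=(\rho+O(1))/V$.
The error in the exponent is $O(\omega h/V)$ and also $O(1)$.
This proves \eqref{eq:exchange}, as well as its version with $i$ and $c$ exchanged.

\textbf{The edge probability.}
Take $v=a$, and let $Q=\sum_c\pi_c\xi_c$.
Multiply \eqref{eq:exchange}, for $i=b$, by $\pi_c$, and sum over $T$ and $c$:
\[
\EE\big[\xi_b\,(d_a-\sigma_a-Q)\big]=x_b\,\EE\big[(1-\xi_b)(d_a-Q)\big]\,(1+O(\omega\kappa)).
\]
We have $d_a-\sigma_a=d(1+O(\kappa))$, $\lambda d_a=d(\lambda+O(t))$ and $Q=\lambda d_a+O(\sqrt\Lambda\sum_c|y_c|\xi_c)$.
By Lemma~\ref{th:tame},
\[
\EE\sum_c|y_c|\xi_c=O(d_a\kappa),\qquad
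\sqrt\Lambda\;\EE\Big[\xi_b\sum_c|y_c|\xi_c\Big]=O\Big(\frac{d_ad_b}{m}\sqrt\Lambda\,(1+d_a\kappa)\Big)=O\Big(\frac{d_ad_b}{m}\,d\kappa\Big).
\]
Dividing by $d(1-\lambda)$ yields $\EE I=r(1-\EE I)+O(\omega t\,d_ad_b/V)$, where
\[
r=\frac{x_bd_a}{d}=\frac{d_ad_b}{V}(1+O(t))=\frac{\lambda}{1-\lambda}+O(t).
\]
Solving for $\EE I$ proves the first estimate.

\textbf{Relations between the moments.}
Now $v$ is arbitrary.
We have the identity
\[
\frac{\xi_i(1-\xi_c)}{\pi_i(1-\pi_c)}-\frac{\xi_c(1-\xi_i)}{\pi_c(1-\pi_i)}=Z_i-Z_c+(\pi_i-\pi_c)Z_iZ_c .
\]
For distinct $i,c\notin F$ and $|F|=k\le7$, it combines with \eqref{eq:exchange} to give
\[
z_{Fi}-z_{Fc}+(\pi_i-\pi_c)z_{Fic}=O\left(\omega(|y_i|+|y_c|)(1+\theta)^{k+1}/\sqrt V\right).
\]
Next, $\sum_{c\in\NN}u_cZ_c=\sigma_v$ and $u_cZ_c^2=1+(1-2\pi_c)Z_c$, so
\begin{equation}\label{eq:sumrule}
\sum_{c\notin F}u_cz_{Fc}=\Big(\sigma_v-\sum_{c\in F}(1-2\pi_c)\Big)z_F-\sum_{c\in F}z_{F\setminus\{c\}}.
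\end{equation}
Averaging the previous relation over $c$, with weights $u_c$, gives
\begin{equation}\label{eq:hierarchy}
z_{Fi}=\frac1{U_F}\sum_{c\notin F}u_cz_{Fc}+\frac1{U_F}\sum_{c\notin Fi}u_c(\pi_c-\pi_i)z_{Fic}+O\left(\frac{\omega(|y_i|+\kappa)(1+\theta)^{k+1}}{\sqrt V}\right).
\end{equation}

Let $M_k=\max_{|F|=k}|z_F|$, with $M_{-1}=0$.
We claim that
\begin{equation}\label{eq:M}
M_k=O(\theta^k+\omega/\sqrt V)\qquad\text{for }k\le3.
\end{equation}
We know that $M_k=O((1+\theta)^k)$ for $k\le9$, so we may assume $\theta<1$.
Then $d>1$, $1/d\le\theta^2$ and $\kappa=O(n^{-1/4})=O(\theta^{1/2})$.
In \eqref{eq:hierarchy}, split $\pi_c-\pi_i=(\pi_c-\lambda)-(\pi_i-\lambda)$.
Bound the first part with \eqref{eq:pi}, and the second with \eqref{eq:sumrule} for the set $Fi$.
This gives
\[
M_{k+1}=O\left(\theta M_k+\theta^2M_{k-1}+\theta^{1/2}(M_{k+1}+M_{k+2})+\omega/\sqrt V\right).
\]
By induction on $j=0,\ldots,6$, we get $M_k=O(\theta^k+\theta^{j/2}+\omega/\sqrt V)$ for $k\le9-j$.
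The case $j=6$ is \eqref{eq:M}.

\textbf{The common neighbours.}
Let $v\ne a,b$.
For $i\in\{a,b\}$, the second sum in \eqref{eq:hierarchy} is $O(\sqrt\Lambda\,tM_{k+2})$ after division by $U_F$.
Taking $F=\emptyset$ and then $F=\{b\}$, we find
\begin{align*}
z_b&=\frac{\sigma_v}{U_\emptyset}+O\left(t\sqrt\Lambda\,\theta^2+\frac{\omega t(1+\theta)}{\sqrt V}\right),\\
z_{ab}&=\frac{(\sigma_v-1+2\pi_b)z_b-1}{U_{\{b\}}}+O\left(t\sqrt\Lambda\,\theta^3+\frac{\omega t(1+\theta)^2}{\sqrt V}\right).
\end{align*}
Substitute the first line into the second, which multiplies its error by $O(\theta+1/d)$.
Then multiply by $\Lambda$ and sum over $v\ne a,b$.
Since $\sqrt\Lambda\,\theta_v=O(|y_v|+n^{-1/2})$, we have
\[
\sum_v\theta_v=O(n),\qquad \Lambda\sum_v\theta_v^2=O(1+\rho),\qquad \Lambda^{3/2}\sum_v\theta_v^3=O(1).
\]
As $d+1+\rho=O(\sqrt V)$ and $\sqrt\Lambda/d\asymp V^{-1/2}$, the errors add up to $O(\omega t)$.

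For the main terms, \eqref{eq:U} gives $\sigma_v/\sqrt V=y_v+O(1/n)$.
Hence, with sums over $v\ne a,b$,
\[
\sum\sigma_v^2=V(\rho+O(t)),\qquad \sum\sigma_v=O(\sqrt V),\qquad \sum|\sigma_v|=O(V).
\]
Also $\Lambda/(U_\emptyset U_{\{b\}})=(1+O(\kappa_1))/V$ and $\sum\Lambda/U_{\{b\}}=1+O(\kappa_1)$.
We obtain $\Lambda\sum_vz_{ab}=\rho-1+O(\omega t)$, and therefore
\[
\sum_{v\ne a,b}\EE\big[(\mathbf 1_{av\in G}-\pi_a)(\mathbf 1_{bv\in G}-\pi_b)\big]=u_au_b\sum_vz_{ab}=\frac{d_ad_b}{V}\big(q_aq_b\rho-(1-\lambda)^2+O(\omega t)\big).
\]
The left side is exactly
\[
\EE C-\frac{d_ad_b}{n-1}+(n-1)(\pi_a-p_a)(\pi_b-p_b)+(\pi_a+\pi_b)\,\EE I-\pi_a\pi_b .
\]
After division by $d_ad_b/V$, the last three terms are $O(t)$, $2\Lambda+O(\omega t)$ and $-\Lambda+O(t)$.
Since $(1-\lambda)^2+\Lambda=1-\lambda$, the second estimate follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{th:ratio}]
Let $k=\lceil20\log V\rceil$.
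By Lemma~\ref{th:tame}(b), the descendants of $\dd$ in the first $2k+1$ generations are tame, and their parameter $V$ is within a factor $2$ of the initial one.
Below we consider only graphical descendants, each with its own parameters.
A prime on $\alpha$ or $\eta$ denotes the maximum over the graphical children.

\textbf{A first bound.}
Let $\alpha$ be the least number such that $\Phi-1$ and $10\Psi$ are at most $\alpha d_a/\sqrt V$ for all pairs.
Since $\Phi\le d_b+1$ and $\Psi\le1$, we have $\alpha=O(V)$.
By Lemma~\ref{th:exact},
\[
\Psi=\EE I/d_b+\TT\Psi,\qquad \Phi-1=\Psi+\TT1+\TT(\Phi-1).
\]
Lemma~\ref{th:tame} then gives $\alpha\le0.8\,\alpha'+O(1)$.
Iterating $k$ times shows that $\alpha=O(1)$ for $\dd$ and its first $k+1$ generations.
We now restrict ourselves to those.

\textbf{From $\Phi$ to the accuracy.}
Define
\[
\tilde\Phi=\frac{n}{n-d_a}+\frac{d_a\rho}{V}\,\frac{q_b}{q_a},\qquad \tilde\Psi=\frac{d_a}{V}.
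\]
These are exact when $d_a=0$.
Let $\eta$ be the least number such that $|\Phi-\tilde\Phi|$ and $10|\Psi-\tilde\Psi|$ are at most $\eta td_a/V$ for all pairs.
The first bound gives $\eta=O(V)$.
By Lemma~\ref{th:exact}, the quotient of $g(\dd^*)/g(\dd)$ by the rational factor in \eqref{eq:accuracy} equals
\[
1-\frac{h}{d_a}\,\frac{n-d_a}{n-1-d_b}\left(\Phi-\frac{n}{n-d_a}\right)=1-\frac hV\big(\rho+O((1+\eta)t)\big).
\]
By the first bound, it is also $1+O(h/\sqrt V)=1+O(\eps)$.
Since $h\rho^2/V=O(t)$, taking logarithms proves \eqref{eq:accuracy} with
\begin{equation}\label{eq:E}
E_{ab}=O((1+\eta)t).
\end{equation}
In particular, Lemma~\ref{th:local} applies with $\omega=O(1+\eps\eta')$.

\textbf{The approximations nearly solve the recursions.}
Lemma~\ref{th:local} gives
\[
\TT1=p_a+\frac{d_a}{V}\big(q_aq_b\rho-1+\lambda+O(\omega t)\big)=\lambda+O(\omega t).
\]
For a common neighbour $v$, we have $d_a'=d_a-1$ and $q_b'/q_a'=q_b/q_a$.
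By Lemma~\ref{th:tame}(b),
\[
\tilde\Psi(\dd^v)=\frac{d_a}{V}+O\Big(\frac1V\Big),\qquad
\tilde\Phi(\dd^v)=\frac{n-1}{n-d_a}+\frac{d_a\rho}{V}\frac{q_b}{q_a}+O\Big(\frac{1+\rho}{V}+\frac{d_a}{V}(|y_v|+\kappa)\Big).
\]
These errors contribute $O(\kappa d_a/V)$ to $\TT\tilde\Psi$ and $\TT\tilde\Phi$.
Indeed, $\TT1=O(d_a/\sqrt V)$ and
\[
\frac1{d_b}\sum_v\PP(av,bv\in G)\,|y_v|=O\Big(\frac{d_a}{m^2}\sum_vd_v^2|y_v|\Big)=O(\kappa).
\]
It follows that $\EE I/d_b+\TT\tilde\Psi=\tilde\Psi+O(\omega td_a/V)$.
Using $(1+\rho)^2d_a/V=O(t)$, it also follows that
\[
1+\tilde\Psi+\TT\tilde\Phi=\frac{n}{n-d_a}+\frac{d_a}{V}\left(1+\frac{p_aq_b\rho}{q_a}+q_b\rho-\frac{1-\lambda}{q_a}+O(\omega t)\right)=\tilde\Phi+O\Big(\frac{\omega td_a}{V}\Big).
\]

Subtract these two relations from the recursions of Lemma~\ref{th:exact}.
As $\TT1\le0.6$ and $t'd_a'/V'\le1.1\,td_a/V$, we get
\[
\eta\le(0.66+0.066)\,\eta'+O(1+\eps\eta')\le0.8\,\eta'+O(1)
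\]
when $\eps$ is small enough.
After $k$ iterations, $\eta=O(1)$ for $\dd$, and \eqref{eq:E} concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sequence}]
Put $\gamma=n^{-1/2}+V^{-1/2}$.
Starting from $\dd$, move one unit from a largest entry to a smallest one, until all entries differ by at most $1$.
These steps do not increase $\rho$ or $\tau$.
By Lemma~\ref{th:exact}, they preserve the property of being graphical.
Applying them to the degrees of any graph with $m$ edges shows that the final sequence is graphical.
Going backwards with Lemma~\ref{th:ratio}, all the sequences on the path are graphical.

Let $D(\dd)=\log g(\dd)-\sum_i\log\binom{n-1}{d_i}+\rho^2/4$.
A backward step raises $\rho$ by $2h/V$, so it changes $D$ by $O(ht/V)$, by Lemma~\ref{th:ratio}.
Charge each step to whichever of its two entries is farther from $d$.
This distance is at least $1$, and the step lowers it by $1$.
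An entry at distance less than $1$ from $d$ stays so.
Hence entry $i$ is charged at most $|\delta_i|$ times, each time for $O(|\delta_i|(|y_i|+\kappa)/V)$.
Therefore
\[
D(\dd)=D_0+O(\tau+\rho\kappa)=D_0+O(\tau+\gamma),
\]
where $D_0$ depends only on $n$ and $m$.

To find $D_0$, we compare two distributions on sequences with sum $2m$:
\[
P_1(\dd)=g(\dd)\Big/\binom Nm,\qquad P_2(\dd)=\prod_i\binom{n-1}{d_i}\Big/\binom{2N}{2m}.
\]
Under both, $d_i$ is hypergeometric with mean $d$, so $\EE\delta_i^2\le d$ and $\EE\delta_i^4=O(d^2+d)$.
Thus $\EE\tau=O(\gamma)$.
Under $P_2$, we have $\EE\rho=1+O(1/n)$.
Moreover, monotone functions in the same direction of distinct entries of a multivariate hypergeometric vector have nonpositive covariance (\cite{JP83}).
Applying this to $\max(\delta_i,0)^2$ and to $\min(\delta_i,0)^2$ gives $\operatorname{Var}\rho=O(n(d^2+d)/V^2)=O(\gamma^2)$.

For $\tau\le\tau_0$, we have shown that
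\[
P_1(\dd)=e^{D_0-1/4}A_{n,m}^{-1}\,P_2(\dd)\,e^{(1-\rho^2)/4+O(\tau+\gamma)}.
\]
The last factor is $1+O(|\rho-1|+\tau+\gamma)$.
Summing over $\tau\le\tau_0$ and using Markov's inequality, we get $e^{D_0}=e^{1/4}A_{n,m}(1+O(\gamma))$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{th:tails}]
For $|k-d|\le4L$, we have
\begin{equation}\label{eq:f}
f(k)=-(1+o(1))\frac{(k-j)(k-j-1)}{2(n-1-j)}.
\end{equation}
With $\nu=\zeta(n-1-j)$, the probability $\mu(k)$ is proportional to $e^{f(k)}\nu^k/k!$.
We claim that
\begin{equation}\label{eq:tail}
\hat\mu(k)\le\min(1,d)\,e^{-\psi(k-d)/10}\qquad\text{for }k\in\DD\setminus\II.
\end{equation}

Suppose that $k>d+L$.
By (G), there is $b\in\DD\cap[d+s,d+2w]$.
Let $r=\zeta(n-b)/b$.
The ratios of consecutive weights $\binom{n-1}{i}\zeta^i$ decrease with $i$, and $r$ is the ratio at $i=b$.
If $r>1$, then
\[
\mu(b)\le\sum_{i>d}(i-d)\mu(i)=\sum_{i<d}(d-i)\mu(i)\le(d+1)^2\mu(b)\,r^{-s}.
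\]
In any case $\log r\le2\log(d+1)/s=O(1)$, which gives $\nu\le d+K_1w$ for an absolute constant $K_1$.
Now
\[
\hat\mu(k)=\mu(b)\,e^{-f(b)}\prod_{i=b+1}^k\frac\nu i .
\]
The factor $e^{-f(b)}$ and the factors with $i\le\nu$ contribute $e^{O(\psi(w))}$.
If $K\ge4K_1$, each $i\ge(k+d)/2$ has $\log(i/\nu)\ge(k-d)/(4k)$, so these factors contribute at most $e^{-\psi(k-d)/8}$.
Since $\psi(k-d)\ge K\psi(w)$ and $\mu(b)\le\min(1,d)$, \eqref{eq:tail} follows for large $K$.

Suppose that $k<d-L$.
Then $d>L$ and $n=O(V)$.
Take $a\in\DD\cap[d-2w,d-s]$ and $r=\zeta(n-1-a)/(a+1)$.
If $r<1$, the same balance of the mean gives $\mu(a)\le n^2\mu(a)r^s$.
Hence $\nu\ge d-O(w)$.
We conclude in the same way from $\hat\mu(k)=\mu(a)e^{-f(a)}\prod_{i=k+1}^a(i/\nu)$.

We have $n\min(1,d)=O(V)$ and $\psi(x)\ge|x|\psi(L)/L$ for $|x|\ge L$.
So \eqref{eq:tail} and \eqref{eq:scales} prove the first assertion.
For the second, the values in $\II$ contribute at most $\min(L^2,2dL)$ to the variance of $X$, because $\EE|X-d|\le2d$.
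This is $O(\psi(L)V/n)$.
The other values contribute $o(1/n)$, by the first assertion and the inequality $x^2\le2\psi(x)(d+\psi(x))$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{th:outliers}]
By Lemma~\ref{th:tails},
\begin{equation}\label{eq:markov}
\sum_{\dd\in\DD^n}e^{H(\dd)/20}\prod_i\hat\mu(d_i)\le2 .
\end{equation}
Since $\mu\le\hat\mu$, the first claim follows.

For a sequence with sum $2m$, the entries within $4L$ of $d$ contribute to $\tau$ at most
\begin{equation}\label{eq:inner}
O\big(\min(nL^3,mL^2)V^{-3/2}\big)=O\big(L\psi(L)/\sqrt V\big)=o(1).
\end{equation}
If $H\le\alpha\sqrt V$, the entries outside $\II$ satisfy $|\delta_i|\le d+2\psi(\delta_i)=O(\sqrt V)$.
Hence $\delta_i^2=O(\sqrt V\psi(\delta_i))$ for these entries, and the last claim follows.

To count graphs, take any $\dd\in\Omega$, and put $k_+=\lceil d+3L\rceil$ and $k_-=\lfloor d-3L\rfloor$.
Lower to $k_+$ the entries above $k_+$.
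Give the removed units to the entries below $k_+$, filling them up to $k_+$ one after the other.
Then raise to $k_-$ the entries below $k_-$, taking the units from the entries above $k_-$, again one after the other.
Call the result $\dd'$.

By Lemma~\ref{th:exact}, none of these unit transfers decreases $g(\dd)\prod_id_i!$.
All the modified entries but at most two end in $\{k_-,k_+\}$.
At these values, $f$ is smaller than anywhere on $\II$, by \eqref{eq:f}.
Therefore
\[
\sum_if(d_i')\le\sum_{d_i\in\II}f(d_i)+O(L^2/n).
\]
By \eqref{eq:inner}, Theorem~\ref{th:sequence} applies to $\dd'$ and gives $g(\dd')\le2A_{n,m}\prod_i\binom{n-1}{d_i'}$.
Hence
\[
g(\dd)\le2A_{n,m}\prod_i\binom{n-1}{d_i}e^{f(d_i')-f(d_i)}\le2Z\,e^{O(L^2/n)}\prod_i\hat\mu(d_i).
\]
As $L^2/n=o(\sqrt V)$, \eqref{eq:markov} proves the second claim.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{th:concentration}]
On $\Omega$, we may change $(k-d)^2$ by any affine function of $k$.
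We use this freedom to obtain a statistic with light tails.

Let $k_0$ maximize $\mu$.
By Lemma~\ref{th:tails}, $k_0\in\II$.
Define
\[
\ell(k)=\log\frac{\binom{n-1}{k_0}\zeta^{k_0}}{\binom{n-1}{k}\zeta^k},\qquad \chi(k)=\frac{\ell(k)}{k-k_0}.
\]
On $\DD$, we have $\ell\ge0$ and $\mu\le e^{-\ell}$.
The second differences of $\ell$ on $\II$ are at least $1/(d+L)$.
So $\chi$ increases on $\II\setminus\{k_0\}$, with slope at least $1/(2(d+L))$.
For a point $k_1$ chosen below, put
\[
U(k)=(k-k_0)(k-k_1),\qquad Y(k)=\frac{U(k)\,\mathbf 1_{k\in\II}}{2(d+L)}.
\]
If $d\ge1/2$, interpolate $\chi$ linearly and let the real number $k_1$ minimize $|\chi|$.
Then $|Y|\le\ell$ on $\DD$.
If $d<1/2$, then $k_0=0$, and we take $k_1=\min(\DD\setminus\{0\})$, which lies in $\II$.
Then $\ell(k)\ge\ell(k_1)+Y(k)$ for $k\in\DD\cap\II\setminus\{0\}$, and $\mu(k_1)\le d$.

Write $d_0=\min(1,d)$.
In both cases, $\PP(Y(X)\ne0)\le2d_0$, and $\mu(k)\le2d_0e^{-|Y(k)|}$ whenever $Y(k)\ne0$.
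Let $x>0$ and $i\ge1$.
Treating the event $X>i$ by Markov's inequality, we get
\[
\PP(|Y(X)|\ge x)\le2(i+1)d_0e^{-x}+d/i .
\]
Take $i=\sqrt{d+1}\,e^{x/2}$ and $\beta=2+\log(d+1)$.
Together with the bound $2d_0$, this yields $\PP(|Y(X)|\ge x)=O(d_0e^{-x/\beta})$.
Hence $\EE|Y(X)|^r=O(d_0\,r!\,\beta^r)$ uniformly in $r\ge1$.

By Bernstein's inequality, $\sum_iY(X_i)$ is within $\alpha V/(d+L)$ of its mean, except with probability at most
\[
2\exp\left(-c\alpha^2\frac{V(d+1)}{(d+L)^2\beta^2}\right).
\]
Up to a constant factor, the fraction is at least $\sqrt V$ if $d\le W$, and at least $n/\log^2n$ otherwise.

Finally, on $\Omega$ we have $V(\rho(\XX)-\rho_*)=\sum_i(U(X_i)-\EE U(X))$.
Outside $\II$, we have $|U(k)|\le4(k-d)^2$.
So these values contribute $O(\alpha V)$ to $\sum_iU(X_i)$ when $H\le\alpha\sqrt V$, by Lemma~\ref{th:outliers}.
They contribute $o(1)$ to $n\,\EE U(X)$, by Lemma~\ref{th:tails}.
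\end{proof}

\begin{proof}[Proof of Proposition~\ref{th:criteria}]
Condition (G) is clear in all cases, so Lemma~\ref{th:tails} applies.
The integer variable $T=\sum_iX_i-2m$ has mean $0$ and variance $\rho_*V\le V^2$.
Therefore $\PP(T<0)\le\EE\max(T,0)\le V\sqrt{\PP(T>0)}$.
It follows that $\PP(T\ge0)\ge1/(4V^2)$, and likewise for $T\le0$.

\textbf{Case (i).}
The distribution $\mu$ is log-concave on its progression, so $T$ is unimodal on a progression containing $0$.
Suppose, say, that its mode is at most $0$.
By Chebyshev's inequality, $\PP(T>3V^2)\le1/(9V^2)$.
Hence $\Pi=\PP(T=0)\ge(\frac14-\frac19)V^{-2}/(3V^2+1)$, which proves (C).

\textbf{Case (ii).}
We may increase $w$ to $\max(w,W/\log V)$.
Take two independent copies of $\XX$.
With probability at least $1/(20V^4)$, all their entries are in $\II$, the first has $T\le0$ and the second has $T\ge0$.
Change the first into the second, one entry at a time.
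Some intermediate vector has $|T|\le2L$, and each of these vectors has the law of $\XX$.
Thus
\[
\PP(\XX\in\II^n,\ |T|\le2L)\ge n^{-O(1)}.
\]

Let $\mathbf x$ be an outcome in this event.
Let $\mathbf r\in\Omega$ be the given representation of $2m$, and $\Delta=L+\max_i|r_i-d|$.
We repair $\mathbf x$ by the Steinitz rearrangement argument, as used by \cite{EW20}.
Choose a smallest set $J$ with $\sum_{i\in J}(r_i-x_i)=2m-\sum_ix_i$.
Order its terms so that each one has sign opposite to the current partial sum, whenever possible.
All partial sums then lie in $[-2\Delta,2\Delta]$.
They are distinct by minimality, so $|J|\le4\Delta$.
Replacing $x_i$ by $r_i$ on $J$ gives $\mathbf x'\in\Omega$, and each $\mathbf x'$ arises from at most $n^{O(\Delta)}$ vectors.

Let $k_2=\lceil d+w\rceil$, $\zeta_0=k_2/(n-k_2)$ and $\beta(k)=\binom{n-1}{k}\zeta_0^k$.
The weight $\beta$ is largest at $k_2$, and
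\begin{equation}\label{eq:beta}
\log\frac{\beta(k_2)}{\beta(k)}=O\left(\frac{(k_2-k)^2}{k_2}\right)\qquad\text{for }0\le k\le k_2 .
\end{equation}
Moreover $|\log\zeta|=O(\log n)$.
Indeed, if $\zeta$ were outside $[n^{-5},n^5]$, then $\EE X=d$ would be closer than $1/n$ to $\min\DD$ or $\max\DD$, which is impossible.
Since
\[
\frac{\PP(\XX=\mathbf x')}{\PP(\XX=\mathbf x)}=\left(\frac{\zeta}{\zeta_0}\right)^{2m-\sum_ix_i}\prod_{i\in J}\frac{\beta(r_i)}{\beta(x_i)},
\]
we obtain
\begin{equation}\label{eq:Pi}
\log(1/\Pi)\le O(\Delta\log n)+\max_{|J|\le4\Delta}\sum_{i\in J}\log\frac{\beta(k_2)}{\beta(r_i)}.
\end{equation}
By \eqref{eq:beta}, this is $O(w\log n+w\psi(w))$.
The first term is $o(\Theta)$ because $V\ge\log^4n$.
The second is $o(\sqrt V)$, and it is $O(\sqrt V/\log^3n)$ when $V>n^2/\log^4n$.
So it is $o(\Theta)$ too.

\textbf{Case (iii).}
By passing to subsequences, we may assume that $d$ is bounded or tends to infinity.

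Let $d$ be bounded.
If the fixed set is finite, (ii) applies.
Otherwise let $a$ be its minimum, and fix an element $b\ge d+1$.
The shifted set generates a submonoid of the nonnegative integers, which is finitely generated.
Write $2m-na$ as a sum of $b-a$ and these generators, using each generator other than $b-a$ fewer than $b-a$ times.
This takes at most $O(1)+n(d-a)/(b-a)\le n$ terms.
So (ii) applies with $w$ bounded.

Let $d\to\infty$.
Choose $a\le d-1$ and $b\ge d+1$ in $\DD$, at bounded distance from $d$.
The gcd $p$ of the differences of the fixed set divides $2m-na$, and it is already attained by a fixed finite subset.
So there are fewer than $b-a$ elements $r_i$ of this subset with $\sum_i(r_i-a)\equiv2m-na\pmod{b-a}$.
As $d=o(n)$, they can be completed into $\mathbf r\in\Omega$ by entries from $\{a,b\}$.
The proof of \eqref{eq:Pi} applies with $k_2=b$ and $\Delta=O(L+d)$.
Each of the $O(1)$ exceptional entries costs $O(d)$, and each other entry costs $O(1)$.
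Thus $\log(1/\Pi)=O((L+d)\log n)=o(\Theta)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{th:progression}]
Let $k_0$ be the mode of $\mu$, and $\sigma^2=\zeta\phi'(\zeta)$ its variance.
Along the progression, the second difference of $\log\mu$ at $k$ is at most $-1/(k+p+1)$.
So, on each side of $k_0$, either the support ends or $\mu$ drops by a factor $e$ within $O(\sqrt{k_0+1})$ steps.
By log-concavity, $\EE(X-k_0)^2=O(k_0+1)$, and hence $\sigma^2=O(d+1)$.
If $d<1/4$, then $k_0=0$ and $\mu(ip)\le3^{1-i}d$ for $i\ge1$, so $\sigma^2=O(d)$.
Thus $\rho_*$ is bounded.

Log-concavity also gives $\EE|X-d|^3=O(\sigma^3+\sigma^2)$.
When $n\sigma^2\to\infty$, Lyapunov's theorem shows that $\sum_iX_i$ is asymptotically normal.
Log-concave lattice distributions that are asymptotically normal, with variance tending to infinity, satisfy a local limit theorem (\cite{Be73}).
Therefore $\Pi\sim p/\sqrt{2\pi n\sigma^2}$, which we insert in \eqref{eq:bounded}.
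\end{proof}

\begin{proof}[Proof of Proposition~\ref{th:sharp}]
(a) Every sequence in $\Omega$ has $k$ entries equal to $b$.
Here $V\sim kb\sim b^4/c$, which gives the bounds on $b$ and $\tau$.
Also $\Pi=\PP(\operatorname{Bin}(n,k/n)=k)$ has order $k^{-1/2}$, so (C) holds.

With $x=k/n$, we have $\rho=\rho_*=b(1-x)/(1-\lambda)$.
So the right side of \eqref{eq:main} is $\binom nk$ times
\[
R_n=A_{n,m}\binom{n-1}{b}^ke^{(1-\rho^2)/4},
\]
which is the main term of Theorem~\ref{th:sequence}.
That theorem, applied to $b$-regular graphs on $k$ vertices, shows that the left side is $(1+o(1))\binom nkR_k$.

We have $A_{n,m}=(2m-1)!!/\prod_{i=1}^m(2N-2i+1)$.
Uniformly in $n\ge k$, Taylor expansions give
\begin{align*}
\log\frac{A_{n,m}}{(2m-1)!!}&=-2m\log n+\frac{bx}{2}+\frac{b^2x^2}{4}+\frac{cx^4}{12}+o(1),\\
k\log(n-1)_b&=2m\log n-\frac{b(b+1)x}{2}-\frac{cx^2}{6}+o(1),\\
\frac{\rho^2}{4}&=\frac{b^2(1-x)^2}{4}+\frac{cx^2(1-x)^2}{2}+o(1).
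\end{align*}
Therefore $\log(R_n/R_k)=\frac{c}{12}(1-x)^2(1+2x-5x^2)+o(1)$.
For $x\le1/2$, this is at least $c/64+o(1)$.

(b) The number of zeros in a sequence of $\Omega$ is $2$ modulo $3$.
Let $\DD'=\{1,4,7,\ldots\}$.
Near $x=1$, the polynomials $B$ of $\DD$ and $\DD'$ are both $\frac13(1+x)^{n-1}$, up to an exponentially small relative error.
In particular $\rho_*\to1$.
By Corollary~\ref{th:progression}, applied to $\DD'$ on $n-2$ vertices, the number of graphs with exactly two isolated vertices is asymptotic to
\[
\binom n2\,3^{3-n}\binom{N-2n+3}{m}\sim\binom n2\,3^{3-n}\binom Nm\,2^{3-2n}e^{-4}.
\]

In the same way, the local limit theorem shows that the sequences with two zeros contribute to $A_{n,m}[x^{2m}]B(x)^n$ a quantity asymptotic to
\[
A_{n,m}\binom n2\,3^{3-n}\binom{2N-2n+2}{2m}\sim\binom n2\,3^{3-n}\binom Nm\,2^{2-2n}e^{-2}.
\]
In both counts, five or more zeros contribute at most $n^{O(1)}2^{-5n}\binom Nm$.
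This is negligible since $2^5>3\cdot2^2$.
In particular $\Pi=e^{-O(n)}$.

Given the two zeros, the other entries are independent binomial variables conditioned on $\DD'$, and then conditioned on their sum.
The last event has probability $n^{-O(1)}$.
So, by Bernstein's inequality, their contribution to $\rho$ tends to $1$ in probability.
Each zero contributes $d^2/V\to1$.
The bounded factor $\exp((1+\rho_*^2)/4-\rho_*\rho/2)$ in \eqref{eq:rhs} thus tends to $e^{-1}$ in probability.
The ratio of the two sides of \eqref{eq:main} tends to $2e^{-4}/e^{-3}=2/e$.
\end{proof}

\end{document}
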